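\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}
\newtheorem{cor}[tm]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}

\begin{document}

\begin{abstract}
Gr\"ochenig proved that a real-valued function
$f(x)=\sum_{k\in\bZ}c_ke^{-\gamma(x-k)^2}$ with bounded coefficients is
determined up to a sign by its absolute values on a separated set of
lower Beurling density greater than $2$. We derive this theorem from a
single application of the maximum principle on an annulus. The proof is
self-contained and does not require separation.
\end{abstract}

\title[Sign-Retrieval with Gaussian Generator]{A Short Proof of
Sign-Retrieval in Shift-Invariant Spaces with Gaussian Generator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{94A12, 42C15, 30C80}
\keywords{Phase-retrieval, shift-invariant space, Gaussian, maximum principle}
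\maketitle

A detector that records intensities loses the sign of every sample of a
real signal. Sign-retrieval, the real case of phase-retrieval, asks
when these signs can be restored, apart from one global sign. The answer
depends on the signal model. For bandlimited functions it suffices to
sample above twice the Nyquist rate~\cite{Thak11,AGr17}.

This note is concerned with the model generated by the Gaussian
$\phi_\gamma(x)=e^{-\gamma x^2}$. For $\beta,\gamma>0$ set
$$
V^\infty_\beta(\phi_\gamma)=\Big\{f=\sum_{k\in\bZ}c_k\,
\phi_\gamma(\cdot-\beta k): c\in\ell^\infty(\bZ)\Big\}\, .
$$
Gr\"ochenig~\cite[Thm.~1]{Gro20} showed that sign-retrieval in this space
is possible on every separated set $\Lambda\subseteq\bR$ whose lower
Beurling density
$$
D^-(\Lambda)=\liminf_{r\to\infty}\,\inf_{x\in\bR}
\frac{\#(\Lambda\cap[x-r,x+r])}{2r}
$$
exceeds $2/\beta$. We will prove his theorem in the following form.

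\begin{tm}\label{main}
Let $\Lambda\subseteq\bR$ satisfy $D^-(\Lambda)>2/\beta$ or, more
generally,
\begin{equation}\label{dens}
\liminf_{r\to\infty}\frac{\#(\Lambda\cap[-r,r])}{2r}>\frac{2}{\beta}\, .
\end{equation}
If $f,g\in V^\infty_\beta(\phi_\gamma)$ are real-valued and
$|f(\lambda)|=|g(\lambda)|$ for all $\lambda\in\Lambda$, then $f=g$ or
$f=-g$.
\end{tm}

The statement is known also in this generality, as it follows
from~\cite{Rom21}. Our contribution is the proof, so we first compare it
with the earlier ones.

(i) The proof in~\cite{Gro20} places $f^2$ in
$V^\infty_{\beta/2}(\phi_{2\gamma})$ and then invokes the sharp sampling
theorem of Gr\"ochenig, Romero, and St\"ockler~\cite[Thm.~4.4]{GRS18}.
One may use their bound for the density of real
zeros~\cite[Thm.~4.3]{GRS20} instead. To obtain that bound, one extends
each real zero to a vertical progression of complex zeros, counts these
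zeros asymptotically in large disks, and applies Jensen's formula.

(ii) Romero~\cite{Rom21} removed the separation and treated all totally
positive generators of Gaussian type. For the Gaussian he also uses
Jensen's formula and a count of the zeros in disks, which he expresses
through a subadditive circular density.

(iii) Closest to our method is a uniqueness argument of Baranov, Belov,
and Gr\"ochenig~\cite[Sec.~3, Claim~3]{BBG22}. They pass to a Laurent
series, divide it by two infinite products, and apply the maximum
principle. This gives results even at the critical density, but it
requires a regularly distributed sequence of zeros and lower bounds for
the products from the theory of small Fock spaces.

\vspace{3mm}

We take the passage to squares from~\cite{Gro20} and the Laurent series
from~\cite{BBG22}. The simplification is to divide out only $n$ zeros, as
in the classical Schwarz lemma with several zeros, and to choose the
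annulus according to $n$. Under~\eqref{dens} these zeros lie far from the
boundary of the annulus, and so the triangle inequality is accurate
enough to give the sharp density. No sampling theorem, Jensen formula,
count of zeros in disks, or infinite product is needed. From complex
analysis we use only the maximum principle and the identity theorem.

Section~\ref{real} contains the proof of Theorem~\ref{main} and an
example at the critical density. In Section~\ref{complex} we record what
the same argument says about complex-valued functions.

\section{Uniqueness for Real-Valued Functions}\label{real}

We may assume that $\beta=1$. Indeed, $f(\beta\,\cdot)$ and
$g(\beta\,\cdot)$ belong to $V^\infty_1(\phi_{\gamma\beta^2})$, and their
absolute values agree on $\beta^{-1}\Lambda$, a set that
satisfies~\eqref{dens} with right-hand side $2$. We write
$\bC^*=\bC\setminus\{0\}$.

\vspace{3mm}
\noindent\textbf{Step 1.} \emph{From Gaussians to Laurent series.}
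For $f=\sum_k c_k\phi_\gamma(\cdot-k)$ put
$F(w)=\sum_{k\in\bZ}c_ke^{-\gamma k^2}w^k$. Completing the square gives,
for $x\in\bR$,
\begin{equation}\label{link}
F(e^{2\gamma x})=e^{\gamma x^2}f(x)\, ,
\end{equation}
and, on the circle $|w|=e^{2\gamma x}$,
$$
\sum_{k\in\bZ}\big|c_ke^{-\gamma k^2}w^k\big|\le
\|c\|_\infty\, e^{\gamma x^2}\sum_{k\in\bZ}e^{-\gamma(x-k)^2}\, .
$$
The last sum is continuous and periodic in $x$, hence bounded. Thus $F$
is holomorphic on $\bC^*$ and $|F(w)|=O(e^{\gamma x^2})$. Let $G$ be the
series associated with $g$, and set
$$
H=F^2-G^2\, ,\qquad K(w)=H(w)H(1/w)\, .
$$
Then $H(e^{2\gamma\lambda})=0$ for all $\lambda\in\Lambda$, and there is
a constant $C$ such that
\begin{equation}\label{growth}
|K(w)|\le Ce^{4\gamma x^2}\qquad\text{for } |w|=e^{2\gamma x},\ x\in\bR\, .
\end{equation}
We will show that $K\equiv0$.

\vspace{3mm}
\noindent\textbf{Step 2.} \emph{Dividing out $n$ zeros.}
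By~\eqref{dens} there are $0<a<1/4$ and $b>0$ such that
$\#(\Lambda\cap[-r,r])\ge r/a$ for all $r\ge b$. We can therefore choose,
one after the other, distinct points
$\lambda_1,\lambda_2,\ldots\in\Lambda$ with $|\lambda_j|\le aj+b$. Set
$w_j=e^{2\gamma\lambda_j}$ and $t_j=w_j+1/w_j$. With $B=2e^{2\gamma b}$ we
have
\begin{equation}\label{tj}
2\le t_j\le Be^{2\gamma aj}\, .
\end{equation}
For $n\in\bN$ define
$$
P_n(w)=\prod_{j=1}^n\Big(1-\frac{w+1/w}{t_j}\Big)
=\prod_{j=1}^n\frac{(w-w_j)(1/w-w_j)}{w_jt_j}\, .
$$
Since the $w_j$ are distinct zeros of $H$, the function
$Q(w)=H(w)/\prod_{j=1}^n(w-w_j)$ is holomorphic on $\bC^*$. So is $K/P_n$,
because it is a constant multiple of $Q(w)Q(1/w)$.

\vspace{3mm}
\noindent\textbf{Step 3.} \emph{The maximum principle.}
Fix $z\in\bC^*$ and put $R=e^{\gamma n/2}$. Let $n$ be so large that
$1/R<|z|<R$ and that $1+t_j\le R/2$ for $j=1,\dots,n$. The latter holds
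for all large $n$ by~\eqref{tj}, because $a<1/4$.

On the two circles $|w|=R^{\pm1}$ we have $|w+1/w|\ge R-1$, and hence
$$
|P_n(w)|\ge\prod_{j=1}^n\frac{R-1-t_j}{t_j}
\ge\prod_{j=1}^n\frac{R}{2Be^{2\gamma aj}}
=(2B)^{-n}e^{\gamma n^2/2-\gamma an(n+1)}\, .
$$
On the same circles, \eqref{growth} with $x=\pm n/4$ gives
$|K(w)|\le Ce^{\gamma n^2/4}$. The maximum principle for $K/P_n$ on the
annulus $1/R\le|w|\le R$ now yields
$$
|K(z)|\le |P_n(z)|\cdot C\,(2Be^{\gamma a})^n\,e^{-\gamma(1/4-a)n^2}\, .
$$
Since $|P_n(z)|\le(1+|z+1/z|)^n$ and $a<1/4$, the right-hand side tends
to $0$ as $n\to\infty$. Thus $K\equiv0$.

By the identity theorem, a product of holomorphic functions on the
connected set $\bC^*$ vanishes identically only if one of its factors
does. Hence $H=(F-G)(F+G)\equiv0$, and then $F=G$ or $F=-G$.
By~\eqref{link}, $f=g$ or $f=-g$. This proves Theorem~\ref{main}. \qed

\vspace{3mm}

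The constant $2/\beta$ is optimal by~\cite{Gro20}. The following example
shows directly that \emph{the theorem fails if equality is allowed} in
the density condition. Let $\beta=1$ and
$\Lambda=\frac14+\frac12\bZ=(\frac14+\bZ)\cup(-\frac14+\bZ)$, so that
$D^-(\Lambda)=2$. The functions
$$
u(x)=\sum_{k\in\bZ}e^{-\gamma(x-k)^2}\, ,\qquad
v(x)=\sum_{k\in\bZ}(-1)^ke^{-\gamma(x-k)^2}
$$
are even and satisfy $u(x+1)=u(x)>0$ and $v(x+1)=-v(x)$. Therefore $u$
and $|v|$ are constant on $\Lambda$, and $|v|=|su|$ on $\Lambda$ with
$s=|v(1/4)|/u(1/4)$. If $v=\pm su$, then $v$ is both periodic and
antiperiodic, so $v\equiv0$. This is impossible by~\eqref{link}, since a
non-zero Laurent series cannot vanish on the positive half-line.

\section{The Modulus of Complex-Valued Functions}\label{complex}

For complex-valued functions, uniqueness up to a constant factor
fails~\cite{Gro20}. The phaseless samples still determine the modulus on
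the whole line. In~\cite{Gro20} this is deduced from the sampling
theorem, and it also follows from the argument above.

\begin{cor}
Let $\Lambda$ satisfy~\eqref{dens}. If
$f,g\in V^\infty_\beta(\phi_\gamma)$ and $|f|=|g|$ on $\Lambda$, then
$|f|=|g|$ on $\bR$.
\end{cor}

\begin{proof}
Again let $\beta=1$. Let $\tilde F$ and $\tilde G$ be obtained from $F$
and $G$ by conjugating the coefficients, and put
$H=F\tilde F-G\tilde G$. By~\eqref{link},
$$
H(e^{2\gamma x})=e^{2\gamma x^2}\big(|f(x)|^2-|g(x)|^2\big)
\qquad\text{for } x\in\bR\, .
$$
So $H(e^{2\gamma\lambda})=0$ for $\lambda\in\Lambda$, and
$K(w)=H(w)H(1/w)$ satisfies~\eqref{growth}. Steps~2 and~3 use only these
properties of the holomorphic function $H$ to show that $H\equiv0$.
\end{proof}

\noindent\textbf{Remarks.}
1. Condition~\eqref{dens} requires neither separation nor a balance
between the two half-lines. For instance, it holds for
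$\Lambda=\delta\bN$ with $0<\delta<\beta/4$, although $D^-(\Lambda)=0$.

2. Our argument concerns uniqueness only. It does not reprove the
sampling inequality for $|f|^2$ or the description of all complex-valued
solutions, which are separate results of~\cite{Gro20}.

\end{document}
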